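# Large deviations for the error probability in top-two sampling schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study top-two Thompson sampling, exploration sampling and related adaptive designs for selecting the best of $K\ge3$ normal populations, and find how fast the probability of a wrong selection decays with the number $T$ of observations. When the means are distinct, the decay is exponential. The exponent has order $\min\{\delta^2,1\}$, with absolute constants, where $\delta$ is the smallest gap between *any* two means. For three populations it is exactly $\delta^2/16$ when $\delta^2\le 8$. For general $K$, the constant is identified when one gap is much smaller than the others.

As a consequence, with three or four populations these schemes are exponentially less reliable than equal allocation, at every configuration of the means. When two inferior means coincide, the error probability follows a power law, whose exponent counts the populations lying above the highest tie.

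## 1. Introduction and results

Top-two sampling schemes are experiments which allocate observations, one at a time, among $K$ populations, or "arms," in order to find the arm with the largest mean. At each step two promising arms are drawn from the current posterior, and a coin decides which of them is observed. The best known scheme is the top-two Thompson sampling of Russo [14]. Exploration sampling, proposed by Kasy and Sautmann [9] for policy experiments, is of the same type.

Their typical behavior is well understood. Along almost every run, the posterior concentrates on the best arm at an optimal exponential rate [14, 15]. With a suitable stopping rule, the expected sample size at high confidence is optimal in a similar sense [7, 15]. An experimenter with a fixed budget, however, needs to know the probability of selecting a wrong arm, and this depends on atypical runs. The following example shows the difference.

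**Example 1.1.** Take three normal arms with unit variance and means $\mu_1>\mu_2\ge\mu_3$. If each receives $T/3$ observations, the largest sample mean belongs to a wrong arm with probability
$$\exp\{-T(\mu_1-\mu_2)^2/12+o(T)\}.$$

A top-two scheme spends its observations on whichever comparison looks hardest. Suppose that the first observation from arm 1 is very low. The scheme then tries to separate arms 2 and 3, and returns to arm 1 only when the evidence separating them is as strong as the evidence against arm 1. If $\mu_2-\mu_3$ is small, this takes a long time. Thus a gap that is irrelevant to the selection problem can decide the error probability.

For Bernoulli outcomes, it was stated in [9] that the expected regret of exploration sampling decays at the same rate as the posterior probability of the inferior arms. Ariu et al. [1] gave a counterexample, leaving the true rate undetermined. The broader fixed-budget problem is discussed in [4, 13].

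Several negative results are known. Komiyama, Tsuchiya and Honda [11] showed that allocations optimal at fixed confidence can perform poorly at a fixed budget. Li and Wan [12] bounded from above the exponent of procedures targeting the static allocation of [6], and showed that it vanishes when two inferior means coincide. Polynomial lower bounds caused by neglect of the best arm appear in [17] for budget allocation heuristics, in [10] for the Bayes optimal design, and in [5] for regret minimization. The mechanism in Example 1.1 is close to that of [10]. Exponential upper bounds are known for elimination designs [2, 16], and for a top-two rule modified by a slack parameter [8]. To our knowledge, it has been open whether the error probability of the original schemes decays exponentially, and at what rate.

Our purpose is to answer this question for normal observations. We find the order of the exponent for all $K$ and all distinct means (Theorem 1.2). We find its exact value for three arms, and its leading constant for general $K$ near a tie (Theorem 1.4). For tied means we find the exact power of $T$ (Theorem 1.7).

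The lower bounds on the error probability use the standard change of measure, combined in one case with a reversal in the last few rounds. For the upper bounds, we assign a large deviation cost to the observations of each arm and to the coins of each pair. We then show, path by path, that a run ending in error cannot last longer than a constant times its total cost.

### 1.1. Model

Let $K\ge3$ and $\mu_1>\mu_2\ge\cdots\ge\mu_K$. Observations from arm $i$ are independent $N(\mu_i,1)$ variables. Write
$$\Delta_{ab}=\mu_a-\mu_b,\qquad d_j=\mu_j-\mu_{j+1},\qquad \delta=\min_j d_j .$$

In the first $K$ rounds, each arm is observed once. After $t\ge K$ rounds, let $N_i(t)$ and $m_i(t)$ be the sample size and sample mean of arm $i$. Under the flat prior, the posterior $\Pi$ makes the variables $\theta_i\sim N(m_i,1/N_i)$ independent. Let $\alpha_i=\Pi(\theta_i=\max_a\theta_a)$, and let $\alpha_*$ be the second largest of these numbers. In round $t+1$:

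- an unordered pair $\{a,b\}$ is drawn, with a probability $p_{ab}$ depending on the history;
- a fair coin selects one member of the pair, which is observed, or "played."

We make the following assumption.

**(TT)** There is a constant $C$ such that, for every history and all distinct $a,b,c$,
$$p_{ab}\le C\,\frac{\min\{\alpha_a,\alpha_b\}}{\alpha_c},\qquad \sum_{b\ne a}p_{ab}\ge \frac1C\min\Big\{1,\frac{\alpha_a}{\alpha_*}\Big\}.$$

The two main examples are as follows.

1. *Top-two Thompson sampling*, with its default parameter $1/2$. One arm is drawn from $\alpha$, and a second from $\alpha$ conditioned to differ from the first. Hence $p_{ab}=\alpha_a\alpha_b[(1-\alpha_a)^{-1}+(1-\alpha_b)^{-1}]$.

2. *Exploration sampling.* Arm $a$ is played with probability proportional to $\alpha_a(1-\alpha_a)$. This corresponds to $p_{ab}=\alpha_a\alpha_b/A$, where $A=\sum_{a<b}\alpha_a\alpha_b$.

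Both satisfy (TT) with $C=K^2$. Indeed, if $L$ maximizes $\alpha$, then $\alpha_L\ge1/K$ and
$$\alpha_c\max\{\alpha_a,\alpha_b\}\le A\le1-\alpha_L\le K\alpha_* .$$
In both examples $p_{ab}\le2\alpha_a\alpha_b/A$ and $p_{aL}\ge\alpha_a\alpha_L/(1-\alpha_L)$, and (TT) follows.

After $T$ rounds, an arm with the largest sample mean is selected. Let $E_T$ be the event that it is not arm 1, and define
$$\Gamma_-=\liminf_{T\to\infty}-\frac1T\log P(E_T),\qquad \Gamma_+=\limsup_{T\to\infty}-\frac1T\log P(E_T).$$
The expected regret of the selection lies between $d_1P(E_T)$ and $\Delta_{1K}P(E_T)$, so all rates below apply to it as well.

### 1.2. Results

Assumption (TT) is in force throughout.

**Theorem 1.2 (Order of the exponent).** *If the means are distinct, then*
$$\min\Big\{\frac{\delta^2}{131},\frac12\Big\}\le\Gamma_-\le\Gamma_+\le\min\Big\{\frac{\delta^2}{8},\log2\Big\}.$$

**Remark 1.3.** The constants depend neither on $K$ nor on $C$. Equal allocation has exponent $d_1^2/(4K)$, so a top-two scheme is much better when there are many evenly spaced arms. However, one close pair anywhere in the list makes the exponent small. The saturation at large $\delta$ comes from the coins.

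We now turn to exact constants. Let $q_j=\max\{j-1,1\}$.

**Theorem 1.4 (Exact constants).** *Suppose that the means are distinct.*

*(a) If $K=3$ and $\delta^2\le8$, then*
$$\lim_{T\to\infty}-\frac1T\log P(E_T)=\frac{\delta^2}{16}.$$

*(b) For any $K\ge 3$, suppose that $d_j=\delta$ and that $d_i\ge D>0$ for all $i\neq j$. With $q=q_j$,*
$$\min\Big\{\Big(\frac{8(q+1)}{q\,\delta^2}+\frac{600}{D^2}\Big)^{-1},\frac12\Big\}\le\Gamma_-\le\Gamma_+\le\frac{q\,\delta^2}{8(q+1)} .$$
*In particular, $\Gamma_\pm\sim q\delta^2/(8(q+1))$ as $\delta\to0$ with $D$ fixed.*

**Remark 1.5.** (A) The number $q_j$ counts the arms that must be kept out of the experiment while it compares arms $j$ and $j+1$. For $j\ge2$, these are the better arms. For $j=1$, a single inferior arm is kept out. Having few observations, it can overtake arm 1 in the last rounds at negligible further cost.

(B) For $K\ge4$ with several gaps comparable to $\delta$, we determine the exponent only within the constants of Theorem 1.2. We do not treat other families of distributions, or biased coins.

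**Corollary 1.6 (Comparison with equal allocation).** *If $K=3$ or $K=4$, then $\Gamma_+<d_1^2/(4K)$ at every configuration of the means.*

The last result concerns ties. It covers the usual "slippage" configuration $\mu_1>\mu_2=\cdots=\mu_K$, where it gives an error probability of $T^{-1+o(1)}$.

**Theorem 1.7 (Power law).** *Suppose that $\delta=0$, and let $j\ge2$ be the least index with $\mu_j=\mu_{j+1}$. Then*
$$P(E_T)=T^{-(j-1)+o(1)}.$$

Sections 2 and 3 contain the proofs of Theorems 1.2 and 1.4. Corollary 1.6 is proved in Section 4, and Theorem 1.7 in Section 5.

## 2. Proof of Theorem 1.2

We construct the scheme from three independent sources: observations $X_{i,n}$ for each arm, a sequence of fair coins for each pair, and uniform variables used to draw the pairs. The $n$th coin of a pair is used the $n$th time that pair is drawn. All $O(\cdot)$ and $o(\cdot)$ bounds are nonrandom. They may depend on $\mu$, $K$, $C$ and other fixed parameters.

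Let $S_{i,n}=\sum_{l\le n}(X_{i,l}-\mu_i)$. For $a<b$, let $W_{ab,n}$ count those among the first $n$ coins of $\{a,b\}$ that select $a$. With $0/0=0$, define the costs
$$c_i=\max_{1\le n\le n'\le T}\Big\{\frac{S_{i,n}^2}{2n}+\frac{(S_{i,n'}-S_{i,n})^2}{2(n'-n)}\Big\},\qquad r_{ab}=\max_{1\le n\le T}\frac{2(W_{ab,n}-n/2)^2}{n},$$
and put $B=\sum_ic_i$ and $R=\sum_{a<b}r_{ab}$.

The costs are independent. Half a chi-square variable with two degrees of freedom is standard exponential. This fact and Hoeffding's inequality give
$$P(c_i>y)\le T^2e^{-y},\qquad P(r_{ab}>y)\le2Te^{-y}.\tag{2.1}$$
Thus $Ee^{s(B+R)}$ grows at most polynomially in $T$ for each $s<1$, and
$$\limsup_{T\to\infty}\frac1T\log P(B+R\ge yT)\le-y .\tag{2.2}$$

Call a round with pair $\{a,b\}$ *regular* if, just before it,
$$\min\{\alpha_a,\alpha_b\}\ge T^{-2}\alpha_c\qquad\text{for all }c\notin\{a,b\}.$$
By (TT), each round is irregular with conditional probability at most $CK^2T^{-2}$. The number $I$ of irregular rounds among rounds $K+1,\dots,T$ therefore satisfies
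$$P(I\ge y)\le(CK^2/T)^y,\qquad y=1,2,\dots.\tag{2.3}$$

At any time, write
$$h_{ab}=\frac{N_aN_b}{N_a+N_b},\qquad Z_{ab}=\frac{h_{ab}}2(m_a-m_b)_+^2,\qquad f(y)=y+K\log(3+4\sqrt y).$$
Note that $h_{ab}$ is nondecreasing in time and is at most $\min\{N_a,N_b\}$. By the Cauchy–Schwarz inequality,
$$\sqrt{h_{ab}/2}\;|m_a-m_b-\Delta_{ab}|\le\sqrt{c_a+c_b}.\tag{2.4}$$

**Lemma 2.1.** *(i) We have $e^{-f(Z_{ab})}\le\Pi(\theta_b>\theta_a)\le e^{-Z_{ab}}$. In particular, $\alpha_b\le e^{-Z_{ab}}$.*

*(ii) If $x\in\mathbb R^K$ has $x_c=\max_ix_i$, and $Q=\sum_iN_i(m_i-x_i)^2/2$, then $\alpha_c\ge e^{-f(Q)}$.*

*Proof.* Birnbaum's inequality [3], $\Phi(-s)\ge2\Phi'(s)/(s+\sqrt{s^2+4})$ for $s\ge0$, and the Chernoff bound give
$$e^{-y}/(3+4\sqrt y)\le\Phi(-\sqrt{2y})\le e^{-y}.$$
Part (i) follows because $\Pi(\theta_b>\theta_a)=\Phi(\sqrt{h_{ab}}\,(m_b-m_a))$. For (ii), use
$$\alpha_c\ge\Pi(\theta_c>x_c)\prod_{i\ne c}\Pi(\theta_i<x_i)\ge\prod_i\Phi\big(-\sqrt{N_i}\,|m_i-x_i|\big).\qquad\square$$

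**Lemma 2.2.** *Just before a regular round with pair $\{a,b\}$,*
$$Z_{ab}\le f(Z_{ai})+\log(KT^2)\qquad\text{for every }i\ne a.$$

*Proof.* Let $L$ maximize $\alpha$. If $L\ne a$, then either $L=b$ or $L$ is outside the pair. In both cases $\alpha_b\ge1/(KT^2)$, and Lemma 2.1(i) applies. If $L=a$, regularity gives $\alpha_b\ge T^{-2}\alpha_*$, while
$$K\alpha_*\ge1-\alpha_a\ge\Pi(\theta_i>\theta_a)\ge e^{-f(Z_{ai})}.$$
Apply Lemma 2.1(i) again. $\square$

**Lemma 2.3.** *If $t\le T$ and $|y-m_i(T)|\le|\mu_i-m_i(T)|$, then*
$$N_i(t)(m_i(t)-y)^2/2\le c_i.$$
*Consequently, if $m_k(T)\ge m_1(T)$, then $Z_{1k}(t)\le c_1+c_k$ for all $t\le T$.*

*Proof.* Split the observations of arm $i$ into those made up to time $t$ and those made later. Let $F(y)$ be half the sum, over these two blocks, of the block size times the squared distance from the block mean to $y$. Then
$$F(y)=F(m_i(T))+N_i(T)(y-m_i(T))^2/2 .$$
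Hence $F(y)\le F(\mu_i)\le c_i$, which proves the first claim. For the second, take $y=m_i(T)$ for $i=1,k$. Then apply the Cauchy–Schwarz inequality to
$$m_1(t)-m_k(t)\le[m_1(t)-m_1(T)]-[m_k(t)-m_k(T)].\qquad\square$$

### 2.1. Upper bound

Suppose that a pair has been drawn $n\ge1$ times, and that one of its members was played in $w$ of these rounds. By the definition of $r_{ab}$,
$$n\le4w(n-w)/n+2r_{ab}.\tag{2.5}$$

Let $n_{ab}$ be the number of regular rounds with pair $\{a,b\}$. Let $\tau_{ab}$ be the time just before the last of them, and put $\bar h_{ab}=h_{ab}(\tau_{ab})$. If $n_{ab}=0$, put $\bar h_{ab}=0$. Since $h_{ab}$ increases with each sample size, (2.5) gives
$$n_{ab}\le1+4\bar h_{ab}+2r_{ab}.\tag{2.6}$$
Summing over the pairs,
$$T\le4\sum_{a<b}\bar h_{ab}+2R+I+O(1).\tag{2.7}$$

The next lemma does not require distinct means.

**Lemma 2.4.** *Suppose that $B\le T$ and that arm $k\ne1$ is selected. Put $z_1=c_1+c_k$, and $z_a=c_{a-1}+c_a$ for $a\ge2$. Then, for $a<b$,*
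$$\Delta_{ab}\sqrt{\bar h_{ab}/2}\le\sqrt{c_a+c_b}+\sqrt{z_a}+O(\sqrt{\log T}).$$

*Proof.* We may assume $n_{ab}>0$, and work at time $\tau_{ab}$. By (2.4), the left side is at most $\sqrt{c_a+c_b}+\sqrt{Z_{ab}}$. If $a\ge2$, then (2.4) also gives $Z_{a,a-1}\le z_a$. If $a=1$, Lemma 2.3 gives $Z_{1k}\le z_1$. In either case, Lemma 2.2 yields $Z_{ab}\le z_a+O(\log T)$. $\square$

Suppose now that the means are distinct, so that $\Delta_{ab}\ge(b-a)\delta$. Since $\sum_az_a\le3B$,
$$\sum_{a<b}\frac{c_a+c_b}{(b-a)^2}\le\frac{\pi^2}6\cdot2B,\qquad\sum_{a<b}\frac{z_a}{(b-a)^2}\le\frac{\pi^2}6\cdot3B .$$
On $E_T\cap\{B\le T\}$, Lemma 2.4 and Minkowski's inequality therefore give
$$4\sum_{a<b}\bar h_{ab}\le\frac{8}{\delta^2}\cdot\frac{\pi^2}6(\sqrt2+\sqrt3)^2B+o(T)\le\frac{131B}{\delta^2}+o(T).\tag{2.8}$$

We record the conclusion in a form that will be used again.

**Lemma 2.5.** *If $T\le\kappa B+2R+I+o(T)$ on $E_T\cap\{B\le T\}$, then $\Gamma_-\ge\min\{1/\kappa,1/2\}$.*

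*Proof.* By (2.3), the event $\{I>T/\sqrt{\log T}\}$ is superexponentially unlikely. By (2.2), the event $\{B>T\}$ has exponent at least 1. On the rest of $E_T$,
$$B+R\ge(\min\{1/\kappa,1/2\}-o(1))T,$$
and (2.2) applies. $\square$

Together, (2.7), (2.8) and Lemma 2.5 prove the first inequality of Theorem 1.2.

### 2.2. Lower bound

With positive probability, $X_{1,1}<\mu_2-1$ and all running averages of arm 2 exceed $\mu_2-1$. Given the observations, the coins avoid arm 1 in every round with probability at least $2^{-T}$. An error then occurs, so $\Gamma_+\le\log2$.

The remaining inequality of Theorem 1.2 follows from the next proposition.

**Proposition 2.6.** *If $d_j>0$, then $\Gamma_+\le q_jd_j^2/(8(q_j+1))$.*

#### 2.2.1. Step 1: A change of means

Write $d=d_j$, $q=q_j$ and $g=d/(q+1)$. Call arms $1,\dots,j-1$ *parked* if $j\ge2$, and call arm $K$ parked if $j=1$. There are $q$ parked arms. The others are *free*.

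Fix $\varepsilon\in(0,1)$, and put $u=\sqrt{2\varepsilon T}$. Let $\tilde P$ be the law of the scheme with means
$$\nu_j=\mu_j-\frac{d-g}2,\qquad\nu_{j+1}=\mu_{j+1}+\frac{d-g}2,\qquad\nu_i=-u\quad(i\text{ parked}),$$
and $\nu_i=\mu_i$ otherwise. For large $T$, arm $j$ has the largest of these means, and $\nu_j-\nu_{j+1}=g$.

Let $G_t$ be the event that all rounds up to time $t$ are regular, and that $N_i(m_i-\nu_i)^2/2\le3\log T$ for all $i$ at all times up to $t$. By (2.1) and (2.3), $\tilde P(G_T)\to1$.

For free $a\ne j$, define
$$\zeta_a=h_{ja}(\nu_j-\nu_a)^2/2,\qquad\zeta=\min_a\zeta_a .$$
These quantities are nondecreasing in time. Let $\gamma$ be the supremum of $\zeta/T$ over all positive real sample sizes with sum at most $T$. It does not depend on $T$ or $\varepsilon$. Since $h_{j,j+1}\le T/4$, we have $\gamma\le g^2/8$.

#### 2.2.2. Step 2: Parked arms are rarely played

On $G_t$, Lemma 2.1 gives the following estimates at all times up to $t$, for free $a\ne j$ and parked $i$:
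$$\Pi(\theta_a>\theta_j)=e^{-\zeta_a+o(T)},\qquad\alpha_j\ge e^{-o(T)},\qquad\alpha_i\le e^{-(1+o(1))h_{ij}\varepsilon T}.\tag{2.9}$$
For the middle estimate, take $x=\nu$ in part (ii) of the lemma. We claim that, on $G_t$,
$$(N_i(t)-1)\,\varepsilon T\le\zeta(t)+o(T)\qquad(i\text{ parked}).\tag{2.10}$$

Suppose that $N_i(t)\ge2$, and let $s+1\le t$ be the last round in which $i$ was played. Since $h_{ij}\ge1/2$, regularity and (2.9) force its partner in that round to be $j$. Regularity then gives $1-\alpha_j\le KT^2\alpha_i$ at time $s$. But $1-\alpha_j\ge\Pi(\theta_a>\theta_j)$ for every free $a\ne j$. Hence
$$(1+o(1))\,h_{ij}(s)\,\varepsilon T\le\zeta(s)+o(T).$$

This shows that $h_{ij}(s)=O(1)$. It also shows that $\zeta(s)\ge\varepsilon T/3$, so $N_j(s)$ is of order $T$. Therefore $h_{ij}(s)=N_i(s)+o(1)$. As $N_i(s)=N_i(t)-1$, the claim follows.

#### 2.2.3. Step 3: The likelihood ratio

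For the history up to time $t\le T$,
$$\log\frac{dP}{d\tilde P}=-\sum_iN_i\Big[\frac{(\nu_i-\mu_i)^2}2+(m_i-\nu_i)(\nu_i-\mu_i)\Big].$$
On $G_t$, the second terms in the brackets contribute $O(\sqrt{T\log T})$. By (2.10), each parked arm contributes at most $(\gamma+\varepsilon)T+o(T)$ to the sum. Thus
$$P(G_t)\ge\exp\Big\{-T\Big[\frac{(d-g)^2}8+q\gamma+q\varepsilon\Big]-o(T)\Big\}.\tag{2.11}$$

If $j\ge2$, then arm 1 is parked, so $G_T\subset E_T$ for large $T$. Letting $\varepsilon\downarrow0$ gives
$$\Gamma_+\le\frac{(d-g)^2}8+q\gamma\le\frac{q\,d^2}{8(q+1)}.\tag{2.12}$$

#### 2.2.4. Step 4: A late reversal

Let $j=1$ and $n=\lceil\varepsilon^{-2}\rceil$. Condition on a history in $G_{T-n}$, and continue under $P$. Put $N=N_K(T-n)$. By (2.10), $N\le g^2/(8\varepsilon)+2$ for large $T$.

Consider the event that arm $K$ is played in each of the last $n$ rounds, and always returns a value in $[v,v+1]$, where $v=(N+1)u/n$. On this event,
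$$m_K(T)\ge(u-o(u))/(N+n),$$
while all other sample means are $O(\sqrt{\log T})$. So an error occurs.

After $r<n$ of these rounds, the sum of the observations of arm $K$ is at least $-Nu-o(u)$. Apply Lemma 2.1(ii) with $x_K=\max_im_i$ and $x_i=m_i$ for $i\ne K$. It gives
$$\alpha_K\ge\exp\{-\varepsilon TN^2/(N+r)-o(T)\}.$$
The data from the other arms have not changed. By (2.9) and (2.10),
$$\alpha_a\le\exp\{-(N-1)\varepsilon T+o(T)\}\qquad(a\ne1,K).$$
Moreover, $\alpha_*\le\max_{a\ne1}\alpha_a$, and
$$\frac{N^2}{N+r}-(N-1)=\frac{1-(N-1)(r-1)}{N+r}\le\frac1{r+1}.$$
By the second part of (TT), arm $K$ is therefore played next with probability at least $\exp\{-\varepsilon T/(r+1)-o(T)\}$.

The prescribed observations have total cost $nv^2/2+o(T)$, where $nv^2/2=(N+1)^2\varepsilon T/n$. Thus the conditional probability of error is at least
$$\exp\big\{-\varepsilon T\big[1+\log n+(N+1)^2/n\big]-o(T)\big\}.$$
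The coefficient of $T$ tends to zero with $\varepsilon$. Combining this with (2.11) at time $T-n$ proves (2.12) for $j=1$ as well. This completes the proofs of Proposition 2.6 and Theorem 1.2. $\square$

## 3. Proof of Theorem 1.4

The bounds on $\Gamma_+$ in both parts follow from Proposition 2.6. For the bounds on $\Gamma_-$, we work on $E_T\cap\{B\le T\}$ and let $k\ne1$ be the selected arm.

### 3.1. Three arms

Of the arms $1$ and $k$, let $b$ be one with the smaller final sample size, and let $a$ be the other. Let $u<v$ be the two arms different from $b$. Put
$$H=h_{1k}(T),\qquad h=\bar h_{uv},\qquad\tau=\tau_{uv}.$$

Apply (2.5) to the two pairs containing $b$. Together they are drawn at most $4N_b(T)+2r_{bu}+2r_{bv}$ times, where $r_{bu}=r_{ub}$ and $r_{bv}=r_{vb}$. Since $N_b(T)\le2H$, adding (2.6) for the remaining pair gives
$$T\le4h+8H+2R+I+O(1).$$
By Lemma 2.5 with $\kappa=16/\delta^2$, it is enough to prove
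$$B\ge\delta^2\Big(\frac h4+\frac H2\Big)-O(\log T).\tag{3.1}$$

Since $m_k(T)\ge m_1(T)$, inequality (2.4) gives
$$B\ge H\Delta_{1k}^2/2.\tag{3.2}$$
This proves (3.1) when $h=0$, so assume that $h>0$.

#### 3.1.1. Step 1: Completing squares

Let $\eta=\delta/2$, and let $0\le\lambda\le\Delta_{13}$. Define
$$s_1=-\frac{\lambda H}{N_1(T)},\qquad s_k=\frac{\lambda H}{N_k(T)},\qquad s'_u=-\frac{\eta h}{N_u(\tau)},\qquad s'_v=\frac{\eta h}{N_v(\tau)},$$
with the remaining coordinates zero. Put
$$x_i=\mu_i+s_i+s_i',\qquad Q=\sum_iN_i(\tau)(m_i(\tau)-x_i)^2/2 .$$

For a block of $n$ observations with centered average $e$,
$$ne^2/2=n(e-s)^2/2+nse-ns^2/2 .$$
Use this identity with $s=s_i+s_i'$ for the observations of arm $i$ up to time $\tau$. Use it with $s=s_i$ for the later observations, and discard the first term for those blocks. Summing, and using $m_k(T)\ge m_1(T)$, we obtain
$$B\ge Q+\lambda H\Delta_{1k}+\eta h\big[\Delta_{uv}-(m_u(\tau)-m_v(\tau))\big]-\frac{\lambda^2H+\eta^2h}2-\sigma\frac{\lambda\eta Hh}{N_a(T)} .$$
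The last term is $-s_as_a'N_a(\tau)$. Thus $\sigma=-1$ if $a=2$, and $\sigma=1$ otherwise.

Suppose that $x_b=\max_ix_i$. Round $\tau+1$ is regular, and $Q=O(T)$. At time $\tau$, Lemma 2.1 therefore gives
$$Q+O(\log T)\ge-\log\alpha_b\ge-\log\alpha_v-2\log T\ge Z_{uv}-2\log T .$$
Also $Z_{uv}\ge\eta h(m_u-m_v)-\eta^2h/2$. Hence, whenever $x_b=\max_i x_i$,
$$B\ge\lambda H\Big(\Delta_{1k}-\frac\lambda2\Big)+\eta h(\Delta_{uv}-\eta)-\sigma\frac{\lambda\eta Hh}{N_a(T)}-O(\log T).\tag{3.3}$$

#### 3.1.2. Step 2: Choice of $\lambda$

We will use
$$s_k-s_1=\lambda,\qquad 0\le s_v'\le\eta,\qquad \max\{h,H\}\le N_a(T),\qquad\eta(\delta-\eta)=\delta^2/4 .$$

*Case $b=1$.* Here $(u,v)=(2,3)$. Take $\lambda=\delta$, so that $x_1\ge\mu_1-\delta\ge\mu_2$.

If $k=2$, then $x_1-x_2\ge\Delta_{12}-\delta\ge0$ and $x_3\le\mu_3+\eta\le\mu_2$. Since $\sigma=-1$, inequality (3.3) implies (3.1).

If $k=3$, then $x_2\le\mu_2$ and $x_1-x_3\ge\Delta_{13}-\delta-\eta>0$. The first and third terms of (3.3) add up to at least $\frac32\delta^2H-\frac12\delta^2H$, and (3.1) follows.

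*Case $b=2$.* Here $k=2$ and $(u,v)=(1,3)$. Take $\lambda=\Delta_{12}$. Then $x_2\ge x_1$ and $x_2\ge\mu_2\ge x_3$. The main terms of (3.3) add up to at least
$$\Delta_{12}^2H/2+\eta h(\Delta_{13}-\eta-\Delta_{12})\ge\delta^2H/2+\delta^2h/4 .$$

*Case $b=3$.* Here $k=3$ and $(u,v)=(1,2)$. Write $\Delta=\Delta_{13}\ge2\delta$. If $N_1(T)\le3H\Delta^2/(2\delta^2)$, then
$$\delta^2(h/4+H/2)\le\tfrac38H\Delta^2+\tfrac18H\Delta^2,$$
and (3.2) proves (3.1).

Otherwise, take $\lambda=\Delta$. Then $x_3=\mu_1-\Delta H/N_1(T)\ge x_1$. Since $\Delta H/N_1(T)<2\delta^2/(3\Delta)\le\delta/3$, we also have $x_3>\mu_2+\eta\ge x_2$. The main terms of (3.3) add up to at least
$$H\Delta(\Delta/2-\eta)+\delta^2h/4\ge\delta^2H+\delta^2h/4 .$$

This proves (3.1) in all cases. Hence $\Gamma_-\ge\min\{\delta^2/16,1/2\}$, and part (a) follows.

### 3.2. One small gap

Every pair $a<b$ other than $(j,j+1)$ has $\Delta_{ab}\ge(b-a)D/2$. As in (2.8), these pairs contribute at most $524B/D^2+o(T)$ to $4\sum\bar h_{ab}$. Write $h=\bar h_{j,j+1}$ and $\tau=\tau_{j,j+1}$. By (2.7) and Lemma 2.5, it suffices to prove
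$$4h\le\max\Big\{\frac{72B}{D^2},\frac{8(q+1)B}{q\,\delta^2}\Big\}+o(T).\tag{3.4}$$

Assume that $h>18B/D^2$. From time $\tau$ on, the sample means of arms $j$ and $j+1$ are then within $D/3$ of their true means. If $j=1$ and $k=2$, then (3.2) gives $4h\le8B/\delta^2$, and we are done. In all other cases, put $B'=B-c_j-c_{j+1}$. We show that
$$Z_{ji}(\tau)\le B'/q\qquad\text{for some }i\ne j.\tag{3.5}$$

If $j\ge2$, every $i<j$ has $m_j(\tau)<\mu_i$. Hence, at time $\tau$,
$$Z_{ji}\le N_i(\mu_i-m_i)^2/2\le c_i .$$
Choosing the smallest of these $q$ costs proves (3.5).

If $j=1$ and $k\ge3$, then $\mu_1-\mu_k\ge D$ and $m_k(T)\ge m_1(T)>\mu_1-D/3$. Therefore
$$\mu_k<m_1(\tau)<\mu_1+D/3<2m_k(T)-\mu_k .$$
Lemma 2.3, with $i=k$ and $y=m_1(\tau)$, gives $Z_{1k}(\tau)\le c_k$. This proves (3.5) again.

Finally, (2.4), Lemma 2.2 and the Cauchy–Schwarz inequality yield
$$\frac{\delta^2h}2\le\big(\sqrt{B-B'}+\sqrt{B'/q}\big)^2+o(T)\le\Big(1+\frac1q\Big)B+o(T).$$
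This establishes (3.4), and part (b) follows. $\square$

## 4. Proof of Corollary 1.6

Apply (2.12) with $j=1$, so that $q=1$ and $g=d_1/2$. For $K=3$, it gives $\Gamma_+\le d_1^2/16<d_1^2/12$.

For $K=4$, arm 3 is free. Regard $\zeta/T$ as a continuous function of the sampling proportions on the closed simplex. The value $\zeta_2/T=g^2/8$ is attained only when arms 1 and 2 each receive one half, and then $\zeta_3=0$. By compactness, $\gamma<g^2/8$. Hence (2.12) gives $\Gamma_+<d_1^2/16$. $\square$

## 5. Proof of Theorem 1.7

Let $J=\{1,\dots,j-1\}$. Each arm in $J$ has a mean different from those of all other arms.

We need a sharper version of (2.1) for $\hat c_i=\max_{n\le T}S_{i,n}^2/(2n)$. For fixed $\eta>0$, cover $[1,T]$ by $O(\log T)$ intervals of the form $[w,(1+\eta)w]$. Doob's inequality for the exponential martingale, applied on each interval, gives $P(\hat c_i>y)\le O(\log T)e^{-y/(1+\eta)}$. Consequently, for fixed $y>0$,
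$$P(\hat c_i>y\log T)\le T^{-y+o(1)}.\tag{5.1}$$

### 5.1. Upper bound

Fix $\varepsilon\in(0,1)$. Let $G$ be the event that $I\le T/4$ and that all the costs $c_i$ and $r_{ab}$ are at most $(j+2)\log T$. By (2.1) and (2.3), $P(G^c)=O(T^{-j})$. By independence and (5.1),
$$P\big(\hat c_i>(1-\varepsilon)\log T\text{ for all }i\in J\big)\le T^{-(1-\varepsilon)(j-1)+o(1)} .$$
It is therefore enough to show, for each $i\in J$, that
$$F_i=E_T\cap G\cap\{\hat c_i\le(1-\varepsilon)\log T\}$$
has probability smaller than every power of $T$.

Call an arm *settled* once it has at least $(\log T)^2$ observations. On $G$, a settled arm $a$ satisfies
$$\Pi\big(|\theta_a-\mu_a|>d_{j-1}/3\big)\le e^{-c(\log T)^2}\tag{5.2}$$
for a constant $c>0$ and all large $T$.

We first show that, on $E_T\cap G$, no arm of $J$ is settled by time $T/2$. Suppose otherwise, and count the later rounds.

- By Lemma 2.4 and (2.6), a pair with different means has only $O(\log T)$ regular rounds in total.
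- A pair with equal means lies outside $J$. If both its members are settled, and so is some arm of $J$, then (5.2) makes both their posterior probabilities at most $2e^{-c(\log T)^2}$. A round with this pair is then irregular. So if the pair has a regular round after time $T/2$, then $\bar h_{ab}<(\log T)^2$, and (2.6) gives $n_{ab}=O((\log T)^2)$.

The rounds after time $T/2$ would thus number at most $T/4+O((\log T)^2)$, which is impossible for large $T$.

Now consider a time $K\le t\le T/2$ on $F_i$. All settled arms lie outside $J$. By (5.2), the posterior probability that the best arm is unsettled is at least
$$\Pi(\theta_i\ge\mu_i)-Ke^{-c(\log T)^2}\ge e^{-f(\hat c_i)}-Ke^{-c(\log T)^2}\ge T^{-1+\varepsilon-o(1)} .$$
By (TT), the conditional probability $\pi_t$ of playing an unsettled arm in the next round is then at least $T^{-1+\varepsilon/2}$, for large $T$.

Let $Y_t$ count the plays of unsettled arms in rounds $K+1,\dots,t$. We always have $Y_t\le K((\log T)^2+1)$, and
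$$\exp\Big\{-Y_t+(1-e^{-1})\sum_{s=K}^{t-1}\pi_s\Big\}$$
is a supermartingale. Markov's inequality at time $\lfloor T/2\rfloor$ gives $P(F_i)\le\exp\{-c'T^{\varepsilon/2}\}$ for some $c'>0$. Letting $\varepsilon\downarrow0$ proves the upper bound.

### 5.2. Lower bound

Fix $\varepsilon\in(0,1/2)$, and choose $\eta>0$ so small that
$$K\eta<\varepsilon/4,\qquad(\sqrt{1+\varepsilon}-\sqrt\eta)^2>1+\varepsilon/2 .$$
Put $u=\sqrt{2(1+\varepsilon)\log T}$. Let $G'$ be the event that $X_{i,1}\in[-u-1,-u]$ for all $i\in J$, and that $\hat c_a\le\eta\log T$ for all $a\notin J$. By (5.1),
$$P(G')=T^{-(1+\varepsilon)(j-1)+o(1)} .$$

Condition on the observation sequences, on $G'$. Consider a time $t$ up to which no drawn pair has met $J$. Apply Lemma 2.1(ii) with $x_i=m_i$ on $J$ and $x_a=\mu_a$ elsewhere. Since $\mu_j=\mu_{j+1}$, it gives
$$\min\{\alpha_j,\alpha_{j+1}\}\ge T^{-K\eta-o(1)} .$$
A pair containing $i\in J$ omits at least one of $j$ and $j+1$. By (TT), such a pair is drawn next with probability at most $\alpha_iT^{\varepsilon/4}$, for large $T$.

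Let $a\notin J$ have the largest sample size. Then $N_a\ge t/K$, and
$$m_a-m_i\ge u-\sqrt{2\eta\log T}-O(1).$$
We always have $h_{ai}\ge1/2$, and $h_{ai}=1-o(1)$ when $t>T^{1/4}$. For large $T$, Lemma 2.1(i) gives
$$\alpha_i\le T^{-1/2}\quad(t\le T^{1/4}),\qquad\alpha_i\le T^{-1-\varepsilon/2}\quad(t>T^{1/4}).$$

The conditional probability that some pair meeting $J$ is drawn by time $T$ is therefore
$$O\big(T^{-1/4+\varepsilon/4}+T^{-\varepsilon/4}\big)=o(1).$$
If no such pair is drawn, then $m_1(T)\le-u<m_j(T)$, and an error occurs. Hence $P(E_T)\ge(1-o(1))P(G')$. Letting $\varepsilon\downarrow0$ completes the proof. $\square$
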